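\documentclass[a4paper,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry}

\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{TheoremNoCount}{Theorem}

\begin{document}

\title{An elementary proof of the isolation theorem for globally hyperbolic maximal compact AdS 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
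O. Glorieux proved that, when one of the two Mess parameters of a globally hyperbolic maximal compact Anti-de Sitter 3-manifold is fixed, the critical exponent approaches its maximum only near the Fuchsian locus. We give a short proof based on the Cauchy--Schwarz inequality and a rescaling of the boundary map. It needs no thermodynamic formalism, large deviations, geodesic currents or earthquakes. The rigidity theorem of C. Bishop and T. Steger for closed surfaces is obtained along the way.
\end{abstract}

\section{Introduction}

The number of closed geodesics of length at most $T$ in a compact negatively curved manifold grows exponentially with $T$. The growth rate, or critical exponent, often detects the most symmetric member of a family. For quasi-Fuchsian manifolds, R. Bowen \cite{Bowen} showed that it is minimal exactly on the Fuchsian locus. A. Sanders \cite{Sanders} showed that, under a lower bound on the injectivity radius, it is almost minimal only near that locus. This article concerns the Lorentzian analogue of the second statement.

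\subsection{Globally hyperbolic Anti-de Sitter manifolds}

Let $S$ be a closed oriented surface of genus at least $2$, and $\C$ the set of non-trivial conjugacy classes of $\pi_1(S)$. For $X\in\Teich(S)$ and $c\in\C$, let $\ell_X(c)$ be the length of the closed geodesic of $X$ in the class $c$. The \emph{critical exponent} of a pair and the symmetrized \emph{Thurston distance} are
$$\delta(X,Y)=\limsup_{T\to\infty}\frac1T\log\Card\{c\in\C \mid \ell_X(c)+\ell_Y(c)\le T\},
\qquad d_{Th}(X,Y)=\sup_{c\in\C}\left|\log\frac{\ell_X(c)}{\ell_Y(c)}\right|.$$

G. Mess \cite{Mess} parametrized the globally hyperbolic maximal compact (GHMC) Anti-de Sitter structures on $S\times\R$ by pairs $(X,Y)$ of points of $\Teich(S)$. In the manifold $M$ given by $(X,Y)$, the closed geodesic in the class $c$ has length $\frac12(\ell_X(c)+\ell_Y(c))$, so the growth rate of closed geodesics is $\delta_{Lor}(M)=2\delta(X,Y)$ \cite[Section 2]{Glorieux}. This dictionary serves only to interpret the results, and our proofs take place in the hyperbolic plane.

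\subsection{Statement of results}

C. Bishop and T. Steger \cite{BS1,BS2} proved that $\delta(X,Y)\le1/2$, with equality only for $X=Y$. A Lorentzian proof of this rigidity theorem appears in \cite{GM}. We reprove the following stronger statement, which is the main theorem of O. Glorieux's article \cite[Theorem 5.1]{Glorieux}.

\begin{TheoremNoCount}[Theorem \ref{th-isolation}]
Fix $S_0\in\Teich(S)$. For any sequence $(S_n)$ in $\Teich(S)$,
$$\delta(S_0,S_n)\to1/2\quad\Longleftrightarrow\quad d_{Th}(S_0,S_n)\to0 .$$
\end{TheoremNoCount}

As in \cite{Glorieux}, the fixed surface can then be replaced by a sequence in the thick part (Corollary \ref{cor-thick}).

The original proof, the only one we know of, settles bounded sequences with the rigidity theorem. For divergent sequences it combines earthquakes, geodesic currents, Y. Kifer's large deviation theorem, and critical exponents with slope, which are studied through the Manhattan curve and thermodynamic formalism. We use none of these results, and we treat all sequences at once.

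\paragraph{Sketch of proof.}
The holonomies of $S_0$ and $X$ are conjugated by a homeomorphism $f$ of $\R\cup\{\infty\}$. There are two steps.
\begin{itemize}
\item Suppose that $f$ is far from affine on every interval. Cut an interval into $N$ equal parts, and repeat. By Cauchy--Schwarz, the sum of $(|J|\,|f(J)|)^{1/2}$ over the pieces $J$ drops by a definite factor at each stage. This keeps $\delta(S_0,X)$ a definite amount below $1/2$.
\item Suppose that $f$ is almost affine on one interval, however small. Since $S_0$ is compact, its group magnifies this interval to a definite size. So $f$ almost preserves cross-ratios on a large arc, and these cross-ratios determine the lengths on $X$.
\end{itemize}

The idea of obtaining convergence of the Poincar\'e series from the non-linearity of $f$ at many scales is due to Bishop and Steger \cite{BS1,BS2}, who treat a fixed pair of lattices. Our contribution is to arrange it so that the exponent is uniform in $X$: the second surface affects only multiplicative constants, which a growth rate ignores. The magnification argument goes back to G. D. Mostow \cite{Mostow}. Lemma \ref{lem-sum} uses square roots as S. Kakutani \cite{Kakutani} does for product measures, and Lemma \ref{lem-shadow} is a form of D. Sullivan's shadow lemma \cite{Sullivan}.

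\medskip
Section 2 recalls the background. Section 3 carries out the first step. Section 4 carries out the second and proves the theorem.

\section{Geometric background}

\subsection{Length functions}

We use two classical facts on length functions.
\begin{enumerate}
\item[(F1)] For every $X$, $\frac1T\log\Card\{c\in\C\mid\ell_X(c)\le T\}\to1$ as $T\to\infty$ \cite{Huber}.
\item[(F2)] Convergence $X_n\to X$ in $\Teich(S)$ is equivalent to $\ell_{X_n}(c)\to\ell_X(c)$ for every $c\in\C$, and also to $d_{Th}(X_n,X)\to0$ \cite[Expos\'e 7]{FLP}, \cite{PT}.
\end{enumerate}
By (F1), $\delta(X,X)=1/2$. Also $\delta(X,Y)\le1/2$, because $\ell_X(c)+\ell_Y(c)\le T$ forces one of the two lengths to be at most $T/2$. Finally, the definitions give
\begin{equation}\label{eq-continuity}
e^{-r}\delta(X,Y)\le\delta(X',Y)\le e^{r}\delta(X,Y),\qquad\text{where } r=d_{Th}(X,X').
\end{equation}

\subsection{Boundary maps}

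Let $\Hyp$ be the upper half-plane, with distance $d$ and base point $o=i$. Write $S_0=\Hyp/\G$ with $\G\subset\PSL_2(\R)$, and $\ell_0=\ell_{S_0}$. A point $X\in\Teich(S)$ has a holonomy $\rho:\G\to\PSL_2(\R)$. The third classical fact is due to J. Nielsen, see \cite[Chapter 3]{CB}.
\begin{enumerate}
\item[(F3)] There is a unique orientation-preserving homeomorphism $f$ of $\partial\Hyp=\R\cup\{\infty\}$ such that $f\circ\g=\rho(\g)\circ f$ for all $\g\in\G$.
\end{enumerate}
In particular $f$ sends the attracting and repelling fixed points $\g^\pm$ of $\g$ to those of $\rho(\g)$. We conjugate $\rho$ so that $f(\infty)=\infty$. Then $f$ is an increasing homeomorphism of $\R$, determined up to post-composition with an affine map.

By an \emph{interval} we mean a compact interval $I=[a,b]\subset\R$ of length $|I|>0$. The restriction of $f$ to $I$ rescales to a homeomorphism of $[0,1]$,
$$f_I(t)=\frac{f(a+t(b-a))-f(a)}{f(b)-f(a)}.$$

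\begin{definition}
The \emph{non-linearity} of $X$ with respect to $\G$ is
$$\alpha(X)=\inf_I\ \sup_{t\in[0,1]}|f_I(t)-t|,$$
where $I$ ranges over all intervals.
\end{definition}

\section{From non-linearity to the critical exponent}

For an integer $N\ge2$ and an interval $I$, the \emph{intervals of generation $m\ge 0$} are those obtained by cutting $I$ into $N^m$ equal parts. Let $\D_N(I)$ be the set of intervals of all generations.

\begin{lemma}\label{lem-sum}
There is $s_N\in(0,1/2)$, depending only on $N$, such that if $\alpha(X)\ge2/N$, then for every interval $I$,
$$\sum_{J\in\D_N(I)}\big(|J|\,|f(J)|\big)^{s_N}<\infty .$$
\end{lemma}

\begin{proof}
Let $P$ be the compact set of probability vectors $(p_1,\dots,p_N)$ with $\sum_j|p_j-1/N|\ge1/N$. By Cauchy--Schwarz, $\sum_j(p_j/N)^{1/2}<1$ on $P$, since equality holds only for the uniform vector. By compactness and continuity, there are $s=s_N\in(0,1/2)$ and $\theta<1$ such that
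$$\sum_j(p_j/N)^{s}\le\theta\qquad\text{for all }p\in P.$$

Cut any interval $J$ into $N$ equal parts $J_1,\dots,J_N$, and put $p_j=|f(J_j)|/|f(J)|$ and $\Delta=\sum_j|p_j-1/N|$. We have $|f_J(t)-t|\le\Delta$ when $t$ is a multiple of $1/N$. As $f_J$ is increasing, $|f_J(t)-t|\le\Delta+1/N$ for all $t$. The hypothesis thus gives $\Delta\ge1/N$, so $p\in P$ and
$$\sum_j\big(|J_j|\,|f(J_j)|\big)^s\le\theta\,\big(|J|\,|f(J)|\big)^s .$$
Hence generation $m$ contributes at most $\theta^m(|I|\,|f(I)|)^s$ to the series.
\end{proof}

We now attach an interval to each closed geodesic. Let $\omega(w,J)$ be the angle under which an arc $J\subset\partial\Hyp$ is seen from $w\in\Hyp$. It is invariant under isometries, and for $w=u+iv$ and $J\subset\R$,
\begin{equation}\label{eq-angle}
\omega(w,J)=\int_J\frac{2v\,dt}{(t-u)^2+v^2}\le\frac{2|J|}{v}.
\end{equation}

\begin{lemma}\label{lem-shadow}
Let $X\in\Teich(S)$ and $N\ge2$. There are an interval $I$, a constant $K$, and an at most $K$-to-one map $c\mapsto J_c$ from $\C$ to $\D_N(I)$, such that
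$$e^{-\ell_0(c)}\le K|J_c|\qquad\text{and}\qquad e^{-\ell_X(c)}\le K|f(J_c)|.$$
\end{lemma}

\begin{proof}
Let $R$ be the diameter of $S_0$ and $I=[-e^R,e^R]$. Each $c\in\C$ has a representative $\g$ whose axis contains a point $p$ with $d(o,p)\le R$. The endpoints of these axes stay in a compact set of pairs of distinct points of $\partial\Hyp$, and so do their images under $f$. Hence the axis of $\rho(\g)$ contains a point $q$ with $d(o,q)\le R'$, where $R'$ does not depend on $c$.

The Euclidean modulus is monotone along every geodesic of $\Hyp$. Replacing $\g$ by $\g^{-1}$ if necessary, we may therefore assume $|\g p|\le|p|\le e^R$. Write $\g p=x+iy$. Since $x\in I$ and $y\le|I|$, we can choose $J=J_c\in\D_N(I)$ with
$$x\in J,\qquad y\le|J|<Ny .$$

\emph{Multiplicity.} Given $J$, the point $\g p$ lies in the rectangle $J\times[\,|J|/N,|J|\,]$, of hyperbolic diameter at most $1+2\log N$. So $\g o$ lies in a set of diameter at most $1+2\log N+2R$. As $\G$ is discrete, the number of such $\g$ is bounded independently of $J$. Each of them comes from at most two classes.

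\emph{Length of $J$.} Every $w\in\Hyp$ satisfies $\Imm w\ge e^{-d(o,w)}$. Since $p$ and $q$ lie on the axes, we obtain
$$|J|\ge y\ge e^{-\ell_0(c)-R}\qquad\text{and}\qquad\Imm\big(\rho(\g)q\big)\ge e^{-\ell_X(c)-R'}.$$

\emph{Length of $f(J)$.} The interval $J$ contains an interval of length $y$ containing $x$, on which the integrand of \eqref{eq-angle} for $w=\g p$ is at least $1/y$. Hence $\omega(p,\g^{-1}J)=\omega(\g p,J)\ge1$. The points $p$ and $q$ stay in fixed compact sets, and $f^{-1}$ is uniformly continuous on the circle. So there is $\kappa>0$, independent of $c$, with $\omega(q,f(\g^{-1}J))\ge\kappa$. Applying $\rho(\g)$, and then \eqref{eq-angle}, gives
$$\kappa\le\omega\big(\rho(\g)q,f(J)\big)\le2\,|f(J)|\,e^{\ell_X(c)+R'}.\qedhere$$
\end{proof}

The constant $K$ depends on $X$, but it disappears from the next statement.

\begin{proposition}\label{pr-gap}
If $\alpha(X)\ge2/N$, then $\delta(S_0,X)\le s_N<1/2$.
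\end{proposition}

\begin{proof}
With $s=s_N$, the two lemmas give
$$Q:=\sum_{c\in\C}e^{-s(\ell_0(c)+\ell_X(c))}\le K^{1+2s}\sum_{J\in\D_N(I)}\big(|J|\,|f(J)|\big)^s<\infty .$$
So at most $Qe^{sT}$ classes satisfy $\ell_0(c)+\ell_X(c)\le T$.
\end{proof}

\section{Isolation theorem}

Lengths can be read from the cross-ratio $[u,v,w,z]=\frac{(w-v)(z-u)}{(v-u)(z-w)}$, which is invariant under $\PSL_2(\R)$. If $g$ is hyperbolic with translation length $\ell$, and $x\in\partial\Hyp$ is not fixed by $g$, then
\begin{equation}\label{eq-cross}
[x,gx,g^2x,g^+]=e^{\ell}.
\end{equation}
Indeed, it suffices to check this for $g(t)=e^\ell t$, where $g^+=\infty$.

\begin{proposition}\label{pr-zoom}
If $\alpha(S_n)\to0$, then $d_{Th}(S_0,S_n)\to0$.
\end{proposition}

\begin{proof}
It is enough to show that every subsequence has a further subsequence converging to $S_0$. Let $\rho_n$ and $f_n$ be the holonomy and the boundary map of $S_n$. By hypothesis there are increasing affine maps $A_n,B_n$ such that $A_nf_nB_n$ tends to the identity uniformly on $[0,1]$. Since $\G\backslash\PSL_2(\R)$ is compact, we can pass to a subsequence and write $B_n=\g_nk_n$, with $\g_n\in\G$ and $k_n\to k$ in $\PSL_2(\R)$. By equivariance,
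$$h_n:=A_n\,\rho_n(\g_n)\,f_n=(A_nf_nB_n)\,k_n^{-1}.$$
Thus $h_n\to k^{-1}$ pointwise on the open arc $U=k((0,1))$.

Let $c\in\C$. Every $\G$-orbit in $\partial\Hyp$ is dense, so $c$ has a representative $\g$ with $\g^+\in U$. Choose $x\ne\g^\pm$ so close to $\g^+$ that $x$, $\g x$ and $\g^2x$ lie in $U$. Apply \eqref{eq-cross} to $\rho_n(\g)$ at the point $f_n(x)$. As $h_n$ is $f_n$ followed by a M\"obius map, we get
$$e^{\ell_{S_n}(c)}=\big[h_n(x),h_n(\g x),h_n(\g^2x),h_n(\g^+)\big]\longrightarrow[x,\g x,\g^2x,\g^+]=e^{\ell_0(c)}.$$
This holds for every $c$ along the same subsequence, and (F2) concludes.
\end{proof}

\begin{theorem}\label{th-isolation}
Fix $S_0\in\Teich(S)$, and let $(S_n)$ be any sequence in $\Teich(S)$. Then $\delta(S_0,S_n)\to1/2$ if and only if $d_{Th}(S_0,S_n)\to0$.
\end{theorem}

\begin{proof}
If $d_{Th}(S_0,S_n)\to0$, then $\delta(S_0,S_n)\to\delta(S_0,S_0)=1/2$ by \eqref{eq-continuity}.

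Conversely, suppose $\delta(S_0,S_n)\to1/2$. For each $N\ge 2$ we eventually have $\delta(S_0,S_n)>s_N$, hence $\alpha(S_n)<2/N$ by Proposition \ref{pr-gap}. So $\alpha(S_n)\to0$, and Proposition \ref{pr-zoom} applies.
\end{proof}

In Lorentzian terms, the GHMC manifolds $M_n$ with parameters $(S_0,S_n)$ satisfy $\delta_{Lor}(M_n)\to1$ exactly when $d_{Th}(S_0,S_n)\to0$. Taking a constant sequence recovers the Bishop--Steger theorem for closed surfaces.

We now let both surfaces move, following the deduction in \cite{Glorieux}. Let $\Teich_\epsilon(S)$ be the set of surfaces with no closed geodesic shorter than $\epsilon>0$. Its quotient by the mapping class group is compact, by D. Mumford's theorem \cite{Mumford}.

\begin{corollary}\label{cor-thick}
Let $(S_n)$ and $(S_n')$ be sequences in $\Teich(S)$, one of which stays in some $\Teich_\epsilon(S)$. Then $\delta(S_n,S_n')\to1/2$ if and only if $d_{Th}(S_n,S_n')\to0$. Equivalently, the corresponding GHMC manifolds satisfy $\delta_{Lor}(M_n)\to1$ if and only if $d_{Th}(S_n,S_n')\to0$.
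\end{corollary}

\begin{proof}
The ``if'' part follows from \eqref{eq-continuity}. Suppose that $\delta(S_n,S_n')\to1/2$ and, by symmetry, that $S_n\in\Teich_\epsilon(S)$. Both $\delta$ and $d_{Th}$ are unchanged when the same mapping class is applied to the two surfaces. From any subsequence we may therefore extract a further one along which, after applying mapping classes, $S_n$ converges to some $S_\infty$. By \eqref{eq-continuity}, $\delta(S_\infty,S_n')\to1/2$. By Theorem \ref{th-isolation}, $d_{Th}(S_\infty,S_n')\to0$, and so $d_{Th}(S_n,S_n')\to0$.
\end{proof}

\paragraph{Remark.}
The proof is complete at this point. We add that, if one grants the rigidity theorem, the earthquake approach of \cite{Glorieux} can also be reduced to a few lines. Any $X_1$ is joined to $X_0=S_0$ by a continuous path $(X_t)_{t\in[0,1]}$ along which each length $\ell_t(c)=\ell_{X_t}(c)$ is convex in $t$. One can take an earthquake path \cite{Kerckhoff} or a Weil--Petersson geodesic \cite{Wolpert}. Put $\delta_t=\delta(S_0,X_t)$, which is positive by \eqref{eq-continuity}. For $0<t<1$, convexity gives
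$$(\ell_0+\ell_t)+(2-2t)\,\ell_1\le(2-t)(\ell_0+\ell_1).$$
If the right-hand side is at most $(\delta_t^{-1}+2-2t)T$ for a class $c$, then $\ell_0(c)+\ell_t(c)\le T/\delta_t$ or $\ell_1(c)\le T$. Each alternative holds for at most $e^{T+o(T)}$ classes. Hence $\delta_1(\delta_t^{-1}+2-2t)\le2-t$, that is,
$$0\le\delta_t^{-1}-2\le(2-t)(\delta_1^{-1}-2).$$
Now suppose that $\delta(S_0,S_n)\to1/2$ while $d_{Th}(S_0,S_n)>r>0$. The path from $S_0$ to $S_n$ crosses the sphere of radius $r$ about $S_0$ at a point $Y_n$, and the last inequality gives $\delta(S_0,Y_n)\to1/2$. This sphere is compact \cite{PT}. By \eqref{eq-continuity}, a limit point $Y\neq S_0$ of $(Y_n)$ has $\delta(S_0,Y)=1/2$, contradicting rigidity.

\end{document}
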